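\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\bd}{{\mathbb{D}}}
\newcommand{\bt}{{\mathbb{T}}}
\newcommand{\br}{{\mathbb{R}}}
\newcommand{\css}{{\mathcal{S}}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\pt}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Self-adjoint Toeplitz operators on Bergman space]
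{The Rosenblum--Ismagilov theorem for Toeplitz operators on Bergman space and stability of the absolutely continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\p$ be the Toeplitz operator on the Bergman space of the unit disk with a real bounded symbol $\p$. Suppose that $\p$ has radial limits $\psi$ almost everywhere on the circle and that $\psi$ is not constant. We prove that the Hardy space Toeplitz operator with symbol $\psi$ is unitarily equivalent to a direct summand of $T_\p$. In particular, the absolutely continuous spectrum of $T_\p$ covers $[\operatorname{ess\,inf}\psi,\operatorname{ess\,sup}\psi]$. No smoothness and no rate of convergence are required. If $\p$ is harmonic, we prove that the two operators are unitarily equivalent. This classifies self-adjoint Bergman--Toeplitz operators with bounded harmonic symbols: they are purely absolutely continuous, and the multiplicity at $\la$ is the number of components of the level set $\{\p=\la\}$. The results are applied to logarithmically decaying perturbations and to banded matrices.
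\end{abstract}

\maketitle

\section*{Introduction}

Self-adjoint Toeplitz operators on the Hardy space were classified up to unitary equivalence in the 1960's by Rosenblum \cite{ro1,ro2} and Ismagilov \cite{is}; see Sobolev--Yafaev \cite{sy} for a modern exposition. On the Bergman space, much is known about compact Toeplitz operators and about the spectrum as a set, but far less about the spectral type and the multiplicity. This article is devoted to the latter two questions. We begin with the definitions.

Let $\bd$ be the unit disk, $\bt=\pt\bd$, and $dA=dxdy/\pi$. The Bergman space $L^2_a(\bd)$ consists of the analytic functions in $L^2(\bd)=L^2(\bd,dA)$. Its reproducing kernel is $K_z(\z)=(1-\bar z\z)^{-2}$, and $P_+$ denotes the orthogonal projection onto it. For $\p\in L^\infty(\bd)$ we put
$$
T_\p f:=P_+(\p f),\qquad f\in L^2_a(\bd).
$$
The Toeplitz operator on the Hardy space $H^2$ with symbol $\psi\in L^\infty(\bt)$ is denoted by $T^H_\psi$.

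For a self-adjoint operator $T$, let $m(\la,T)$ be the multiplicity function of its absolutely continuous part. It is defined for almost every $\la\in\br$ and determines this part up to unitary equivalence. For a function $g$ on $\bt$, let $\Var g\in[0,\infty]$ be the total variation of its distributional derivative. Given a real $\psi\in L^\infty(\bt)$, set
$$
N(\la,\psi):=\tfrac12\Var\chi_{\{\psi<\la\}} .
$$
Thus, up to null sets, $N(\la,\psi)=0$ if $\{\psi<\la\}$ is $\emptyset$ or $\bt$, $N(\la,\psi)=n$ if this set is a union of $n$ disjoint closed arcs, and $N(\la,\psi)=\infty$ otherwise.

\begin{theorem}[\cite{ro1,is,ro2}]\label{t0}
Let $\psi\in L^\infty(\bt)$ be real and non-constant. Then $T^H_\psi$ is purely absolutely continuous, and $m(\la,T^H_\psi)=N(\la,\psi)$ for a.e.\ $\la$.
\end{theorem}

Rosenblum's proof rests on an explicit formula for the resolvent, which comes from factorization and is not available in the Bergman space. Let us recall what is known there. If $\p\in C(\bar\bd)$, the essential spectrum of $T_\p$ is $\p(\bt)$. For a real bounded harmonic symbol $u$, the essential spectrum is an interval, see McDonald--Sundberg \cite{ms}. If the conjugate function of a non-constant $u$ is also bounded, then $T_u$ is the real part of a pure hyponormal operator, and it is absolutely continuous by Putnam's theorem \cite{put}. For smooth symbols, lower bounds on the multiplicity can be extracted from the trace formulas of Helton--Howe \cite{hh} and Carey--Pincus \cite{cp}. We also mention Xia \cite{xia}, who proved absolute continuity for certain pluriharmonic symbols on the Hardy space of the sphere.

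One may try to regard $T_\p$ as a perturbation of $T^H_\psi$. This is how Golinskii--Kupin--Leblond--Nemaire \cite{gkln} study the discrete spectrum for complex harmonic symbols. However, already for $\p=\re z$ the difference of the two matrices is not of trace class. Changing the symbol inside the disk produces much larger perturbations. Following the work of Pushnitski \cite{pu} on power decay, Ko\"ita--Kupin--Naboko--Tour\'e \cite{kknt} considered the symbols
\begin{equation}\label{elog}
\p_1(e^{i\theta})\p_0(r),\qquad \p_0(r)=\Big(1+\log\frac1{1-r}\Big)^{-\gamma},\quad \gamma>0,\quad \p_1\in C(\bt),
\end{equation}
and proved that the $n$-th singular value of the corresponding Toeplitz operator is asymptotic to $\|\p_1\|_\infty(\log n)^{-\gamma}$. For $\p_1\not\equiv0$ such an operator lies in no Schatten class $\css_p$, $p<\infty$. On the other hand, by the Weyl--von Neumann--Kuroda theorem, a general perturbation from $\css_p$, $p>1$, can remove all of the absolutely continuous spectrum.

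Our first result says that Toeplitz perturbations with symbols vanishing at the boundary never do so, however slow or irregular the decay is.

\begin{theorem}\label{t1}
Let $\p\in L^\infty(\bd)$ be real, and suppose that $\psi(\xi)=\lim_{r\to1-}\p(r\xi)$ exists for a.e.\ $\xi\in\bt$. Then
\begin{equation}\label{e01}
m(\la,T_\p)\ge N(\la,\psi)\qquad\text{for a.e. }\la\in\br .
\end{equation}
Consequently, if $\psi$ is not constant, $T^H_\psi$ is unitarily equivalent to the restriction of $T_\p$ to a reducing subspace.
\end{theorem}

For instance, $\sigma_{ac}(T_\p)=\sigma_{ess}(T_\p)=\p(\bt)$ for \emph{every} real $\p\in C(\bar\bd)$ which is not constant on $\bt$. The second result is the full counterpart of Theorem \ref{t0}.

\begin{theorem}\label{t2}
Let $u$ be a real, bounded, non-constant harmonic function in $\bd$ with boundary values $\psi$. Then $T_u$ is purely absolutely continuous and
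$$
m(\la,T_u)=N(\la,\psi)\qquad\text{for a.e. }\la\in\br .
$$
That is, $T_u$ is unitarily equivalent to $T^H_\psi$.
\end{theorem}

It matters that $u$ is real. For complex harmonic polynomials the spectrum of the Bergman operator can have isolated points (Guo--Zhao--Zheng \cite{gzz}), while the spectrum of the Hardy operator is always connected. In Section \ref{s5} we show that \eqref{e01} can be strict, and that it is an equality for a wide class of symbols of bounded variation.

The proof of Theorem \ref{t1} borrows a principle from the theory of the quantum Hall effect: a quantized current forces absolutely continuous spectrum. See Asch--Bourget--Joye \cite{abj}, Bols--Werner \cite{bw}, Drouot--Shapiro--Zhu \cite{dsz} and Becker--Yang \cite{by}. The difficulty here is that the symbol is controlled only over nowhere dense subsets of $\bt$. We show that the current through suitably chosen radii is nevertheless of trace class. The proof of Theorem \ref{t2} is a positive commutator argument in the spirit of Putnam \cite{put} and Kato \cite{ka}. Its main new ingredient is a local analysis at the ends of a level line of $u$. It shows that half of the ends contribute at most one to the multiplicity, and the others contribute nothing.

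Section \ref{s1} collects auxiliary facts. In Section \ref{s2} we derive the main theorems from a trace formula and an upper bound on the multiplicity, which are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains applications, and two elementary lemmas are postponed to Appendix A.

We write $\delta(z):=1-|z|^2$ and $\pt=\pt/\pt z$, $\db=\pt/\pt\bar z$. Unless indicated otherwise, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\bd)$, and integrals without a specified measure are taken over $\bd$ against $dA$. The spectral measure of $T$ is $E_T$. The letters $C,c$ in estimates denote positive constants which may vary.

\section{Some auxiliary facts}\label{s1}

\subsection{Spectral multiplicity and trace class commutators}
The next proposition is essentially known, compare Kato \cite{ka}, Carey--Pincus \cite{cp} and Voiculescu \cite{vo}. We include a proof since we need the exact constants.

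\begin{proposition}\label{p1}
Let $T$ be a bounded self-adjoint operator on a separable Hilbert space.
\begin{enumerate}
\item If $0\le Y\le 1$ and $[T,Y]\in\css_1$, then $2\pi\,|\tr i[T,Y]|\le\int_\br m(\la,T)\,d\la$.
\item If compact self-adjoint operators $Y_k$ tend strongly to the identity, then
$$\int_\br m(\la,T)\,d\la\le\pi\liminf_{k\to\infty}\|[T,Y_k]\|_{\css_1}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Write $T$ as an orthogonal sum of operators of multiplication by $x$ in spaces $L^2(\mu_n)$. We can arrange that each $\mu_n$ is either the Lebesgue measure on a bounded set $\Delta_n$ or a finite measure on a compact null set. Then $\sum\chi_{\Delta_n}=m(\cdot,T)$. Compression to a summand preserves the hypotheses. The traces of the compressed commutators add up to the full trace, and the sum of their trace norms is at most the full trace norm. So it suffices to treat one summand.

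Consider $L^2(\Delta,dx)$ and put $g_t(x)=e^{-itx}$, $D=i[T,Y]$. Then $\frac d{dt}(Yg_t,g_t)=(Dg_t,g_t)$. Expanding $D$ in eigenvectors and using Plancherel's theorem, we get
$$
\int_\br(Dg_t,g_t)\,dt=2\pi\tr D,\qquad \int_\br|(Dg_t,g_t)|\,dt\le2\pi\|D\|_{\css_1}.
$$
The first relation gives (1), because $0\le(Yg_t,g_t)\le|\Delta|$. For compact $Y$ we have $(Yg_t,g_t)\to0$ as $t\to\pm\infty$. Hence $2|(Yg_0,g_0)|\le2\pi\|D\|_{\css_1}$, which gives (2).

For a singular summand, we have to show that $\tr D=0$. Cover the support by finitely many disjoint intervals of total length $\ep$, and let $Q$ be the projection onto the functions constant on each of them. Then $\|[T,Q]\|_{\css_1}\le2\ep$, and $Q\to1$ strongly as $\ep\to0$. Therefore $\tr D=\lim\tr(DQ)=\lim\tr(iY[Q,T])=0$.
\end{proof}

We also use the following standard fact. Let $T$ be purely absolutely continuous, and let the vectors $k_1,k_2,\dots$ span a dense set. Then, for a.e.\ $\la$,
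\begin{equation}\label{erank}
m(\la,T)=\sup_n\rank\big(\nu|_{\operatorname{span}\{k_1,\dots,k_n\}}\big),\qquad
\nu(k):=\lim_{\ep\to0+}\ep\|(T-\la-i\ep)^{-1}k\|^2 .
\end{equation}
Indeed, in the direct integral representation of $T$ one has $\nu(k)=\pi\|k(\la)\|^2$, and the vectors $k_n(\la)$ span a dense subset of almost every fiber.

\subsection{A potential for the complement of the Bergman space}
Let $H^1_0$ be the closure of $C_c^\infty(\bd)$ in the norm $\|\nabla w\|=2\|\pt w\|$. Recall Hardy's inequality $\|w/\delta\|\le C\|\nabla w\|$. If $\pt w$ is locally bounded, then $w$ is continuous in $\bd$; if $\pt w$ is smooth, so is $w$.

By Weyl's lemma, $L^2(\bd)\ominus L^2_a(\bd)=\pt H^1_0$. So, for every $g\in L^2(\bd)$ there is a unique $Wg\in H^1_0$ such that
$$
\pt (Wg)=g-P_+g .
$$
Call $a\in C^\infty(\bd)$ \emph{admissible} if $a$ and $\delta\,\db a$ are bounded. For such $a$,
\begin{equation}\label{eparts}
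\int\pt w\;\ov{ag}=-\int w\;\ov{g\,\db a},\qquad w\in H^1_0,\quad g\in L^2_a(\bd).
\end{equation}
This is clear for test functions $w$ and extends to $H^1_0$ by Hardy's inequality. For the same $w,g$ and $\xi\in\bt$ we also have
\begin{equation}\label{erad}
\int_0^1\frac{|w(r\xi)|^2}{1-r}\,dr\le C\|\nabla w\|^2,\qquad \int_0^1(1-r)|g(r\xi)|^2dr\le C\|g\|^2 .
\end{equation}
To see this, take the disks with centers $(1-2^{-n})\xi$ and radii $\frac34 2^{-n}$, $n\ge0$. Apply in them the rescaled Sobolev trace inequality to $w$ and the mean value inequality to $g$, sum over $n$, and use Hardy's inequality.

Let $\sigma_z(\z)=(z-\z)/(1-\bar z\z)$ and $U_zg=(g\circ\sigma_z)\sigma_z'$. The operator $U_z$ is a self-adjoint unitary on $L^2(\bd)$ commuting with $P_+$, and $WU_zg=(Wg)\circ\sigma_z$. Define
$$
X_z:=\big\{g\in L^2_a(\bd):\ |g(\z)|\le\delta(\z)^{-1}\delta(\sigma_z(\z))^{3/4},\ \z\in\bd\big\}.
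$$
Then $X_0=\{|g|\le\delta^{-1/4}\}$ is a bounded subset of $L^2_a(\bd)$, and $X_z=U_zX_0$. In particular, $\delta(z)K_z=-U_z1\in X_z$.

\begin{lemma}\label{l1}
For a real $\p\in L^\infty(\bd)$ put $L^\p_z:=-U_zP_+\big(\z^{-1}\p\circ\sigma_z\big)$, where $P_+$ acts as an integral operator. Then $L_z^\p\in C\|\p\|_\infty X_z$, and
$$
W(\p g)(z)=(g,L^\p_z),\qquad g\in L^2_a(\bd),\quad z\in\bd .
$$
\end{lemma}

\begin{proof}
By the covariance of $W$, we may take $z=0$. The first claim follows from $\int|\z|^{-1}|1-x\bar\z|^{-2}dA(\z)\le C\log(2/\delta(x))$. Let $w=W(\p g)$. The Cauchy--Pompeiu formula gives $w(0)=-\int\pt w/\bar\z$. Since $\int h/\bar\z=0$ for all $h\in L^2_a(\bd)$, we obtain $w(0)=-\int\p g/\bar\z=(g,L_0^\p)$.
\end{proof}

\subsection{Traces for symbols which are smooth near the circle}
Let $a,g\in C^\infty(\bar\bd)$. The operator $[P_+,a]$ has a square-summable kernel, so $T_aT_g-T_{ag}\in\css_1$. The Helton--Howe formula \cite{hh} for the Bergman shift reads
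\begin{equation}\label{ehh}
\tr i[T_a,T_g]=\frac1{2\pi}\int_\bt a\,dg .
\end{equation}
Given points $\xi_1,\dots,\xi_{2n}\in\bt$ in counterclockwise order, let $S$ be the union of the $n$ sectors of $\bd$ going from $\xi_{2l-1}$ to $\xi_{2l}$. Put
\begin{equation}\label{eY}
Y:=T_{\chi_S},\qquad 0\le Y\le1 .
\end{equation}

\begin{lemma}\label{l2}
Let a real $a\in C^\infty(\bar\bd)$ be constant near each $\xi_j$. Let a real $b\in L^\infty(\bd)$ coincide with $a$ outside a compact subset of $\bd$. Then $[T_b,Y]\in\css_1$ and, for $h\in C(\br)$,
$$
\tr\big(h(T_b)\,i[T_b,Y]\big)=\frac1{2\pi}\sum_{l=1}^n\int_{a(\xi_{2l})}^{a(\xi_{2l-1})}h(\la)\,d\la .
$$
\end{lemma}

\begin{proof}
Write $\chi_S=g+g_0+\sum_{j=1}^{2n}g_j$ with bounded terms. Here $g\in C^\infty(\bar\bd)$, $g_0$ is compactly supported in $\bd$, and $g_j$ is supported in a small neighborhood of $\xi_j$, away from $\supp(a-a(\xi_j))$. We have $T_{g_0}\in\css_1$. The Bergman kernel is smooth in a neighborhood of the product of two disjoint compact subsets of $\bar\bd$. Hence both products of $T_a-a(\xi_j)$ and $T_{g_j}$ are of trace class, and so they have equal traces. Thus $[T_a,Y]\in\css_1$, and by \eqref{ehh}
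\begin{equation}\label{e11}
\tr i[T_a,Y]=\tr i[T_a,T_g]=\frac1{2\pi}\sum_{l=1}^n\big(a(\xi_{2l-1})-a(\xi_{2l})\big).
\end{equation}
Next, $T_b-T_a\in\css_1$. So $[T_b,Y]\in\css_1$, and $p(T_b)-T_{p\circ a}\in\css_1$ for every real polynomial $p$. By cyclicity of the trace,
$$
\tr\big(p'(T_b)\,i[T_b,Y]\big)=\tr i[p(T_b),Y]=\tr i[T_{p\circ a},Y].
$$
Relation \eqref{e11} for $p\circ a$ proves the lemma for $h=p'$. The general case follows by uniform approximation.
\end{proof}

\section{Proof of the main theorems}\label{s2}

\subsection{Two intermediate results}
The following theorems are proved in Sections \ref{s3} and \ref{s4}, respectively.

\begin{theorem}\label{t3}
Let $\p,\psi$ be as in Theorem \ref{t1} and $I=[\alpha,\beta]$. Let $J_1,\dots,J_{2n}$ be disjoint closed arcs in counterclockwise order. Suppose that each $J_j$ contains a set of positive measure on which $\psi>\beta$ if $j$ is odd, and $\psi<\alpha$ if $j$ is even. Put $\Pi=E_{T_\p}(I)$. Then there are points $\xi_j\in J_j$ such that, with $Y$ given by \eqref{eY}, we have $\Pi[T_\p,Y]\Pi\in\css_1$ and
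\begin{equation}\label{equant}
\tr\big(h(T_\p)\,\Pi\, i[T_\p,Y]\,\Pi\big)=\frac n{2\pi}\int_\br h(\la)\,d\la
\end{equation}
for every continuous $h$ supported in $I$.
\end{theorem}

\begin{theorem}\label{t4}
Let $u,\psi$ be as in Theorem \ref{t2}. Then $T_u$ is purely absolutely continuous, and $m(\la,T_u)\le N(\la,\psi)$ for a.e.\ $\la$.
\end{theorem}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
Assume that the hypotheses of Theorem \ref{t3} hold for a triple $(\alpha,\beta,n)$ and some arcs. Both sides of \eqref{equant} are integrals of $h$ against finite measures. Hence, for every Borel set $\Delta\subset(\alpha,\beta)$,
$$
\tr\big(E_{T_\p}(\Delta)\,i[T_\p,Y]\,E_{T_\p}(\Delta)\big)=\frac{n|\Delta|}{2\pi}.
$$
Apply Proposition \ref{p1}(1) to the compressions of $T_\p$ and $Y$ to the range of $E_{T_\p}(\Delta)$. It gives $n|\Delta|\le\int_\Delta m(\la,T_\p)\,d\la$. So $m(\cdot,T_\p)\ge n$ a.e.\ on $(\alpha,\beta)$.

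Now let $|\{\psi=\la\}|=0$, which excludes countably many $\la$, and let $N(\la,\psi)\ge n\ge1$. The variation of a function can be computed along its points of approximate continuity, see \cite[Sect.~5.10]{eg}. So there are $2n$ points in counterclockwise order which are alternately density points of $\{\psi>\la\}$ and of $\{\psi<\la\}$. Small arcs around them satisfy the hypotheses of Theorem \ref{t3} with some rational $\alpha<\la<\beta$. There are countably many rational triples $(\alpha,\beta,n)$, and \eqref{e01} follows. The last claim of Theorem \ref{t1} is then a consequence of Theorem \ref{t0}.

A bounded harmonic function has radial limits almost everywhere. Hence Theorem \ref{t2} follows from Theorems \ref{t1}, \ref{t4} and \ref{t0}. \hfill$\Box$

\section{Proof of the trace formula}\label{s3}

We prove Theorem \ref{t3} in four steps. Let $d\tau=\delta^{-2}dA$ be the invariant measure and $D(z)=\{\z:|\sigma_z(\z)|<1/2\}$. We measure the size of a symbol by the M\"obius invariant quantity
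$$
\|b\|_*:=\sup_{z\in\bd}\int_{D(z)}|b|\,d\tau .
$$

\subsection{STEP 1. A sawtooth region where the symbol is almost constant}

\begin{lemma}\label{l3}
Let $c$ belong to the essential range of $\psi$ on an arc $J$, and let $\eta>0$. There are a compact set $E$ of positive measure in the interior of $J$ and $r_0<1$ such that the region
$$
G:=\{r\xi:\ r_0<r<1,\ \xi\in\bt,\ \dist(\xi,E)\le1-r\}
$$
lies in $\{r\xi:r>1/2,\ \xi\in J\}$ and $\|(\p-c)\chi_G\|_*\le\eta$. Moreover, the function
$$
\mu(z):=\int_{\bd\setminus G}\delta(\sigma_z(\z))^{3/2}\,d\tau(\z)
$$
satisfies
\begin{equation}\label{emu}
\int_0^1\frac{\mu(r\xi)}{1-r}\,dr<\infty\qquad\text{for a.e. }\xi\in E .
\end{equation}
\end{lemma}

\begin{proof}
Given $\eta'>0$, there are $r_1<1$ and a set $E'$ of positive measure in the interior of $J$ such that $|\p(r\xi)-c|\le\eta'$ for a.e.\ $(r,\xi)\in(r_1,1)\times E'$. By the theorems of Lebesgue and Egorov, there is a compact $E\subset E'$, $|E|>0$, such that the density of $E'$ in shrinking arcs centered on $E$ tends to one uniformly.

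If $D(z)$ meets $G$, then $\delta(z)\le C(1-r_0)$ and, for some $\xi_0\in E$,
$$
D(z)\subset\{r\xi:\ |\xi-\xi_0|\le C\delta(z),\ C^{-1}\delta(z)\le1-r\le C\delta(z)\}.
$$
The $\tau$-measure of this box is bounded. The $\tau$-measure of its part with $\xi\notin E'$ tends to zero as $r_0\to1$, uniformly in $z$. So $\|(\p-c)\chi_G\|_*\le C\eta'+o(1)$, which proves the first claim.

For the second one, use $|1-r\bar\xi\z|\ge\frac13(1-r+|\xi-\z|)$ and integrate first in $r$, then in $\xi$:
\begin{align*}
\int_E\int_0^1\frac{\mu(r\xi)}{1-r}\,dr\,|d\xi|
&\le C\int_{\bd\setminus G}\delta(\z)^{-1/2}\int_E\int_0^1\frac{(1-r)^{1/2}\,dr\,|d\xi|}{(1-r+|\xi-\z|)^3}\,dA(\z)\\
&\le C\int_{\bd\setminus G}\delta(\z)^{-1/2}\dist(\z,E)^{-1/2}\,dA(\z).
\end{align*}
The disk $|\z|\le r_0$ gives a finite contribution. If $\z=\rho e^{i\theta}\notin G$ and $\rho>r_0$, then $1-\rho<d_\theta:=\dist(e^{i\theta},E)$ and $\dist(\z,E)\ge d_\theta/2$. Hence the integral in $\rho$ is at most $Cd_\theta^{-1/2}\int_0^{d_\theta}t^{-1/2}dt=2C$. This proves \eqref{emu}.
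\end{proof}

\subsection{STEP 2. The spectral projection is small inside the sawtooth}
There is an absolute constant $C_1$ such that
\begin{equation}\label{eX}
T_bX_z\subset C_1\|b\|_*X_z,\qquad b\in L^\infty(\bd),\quad z\in\bd .
\end{equation}
Indeed, by invariance we may take $z=0$. The functions $\delta(\z)$ and $|1-x\bar\z|$ are comparable to constants on each disk $D(\cdot)$, uniformly in $x$. Averaging over these disks, we get for $g\in X_0$
$$
|T_bg(x)|\le\int\frac{|b(\z)|\,\delta(\z)^{-1/4}}{|1-x\bar\z|^2}\,dA(\z)\le C\|b\|_*\int\frac{\delta(\z)^{-1/4}}{|1-x\bar\z|^2}\,dA(\z)\le C_1\|b\|_*\,\delta(x)^{-1/4}.
$$
The last step is the Forelli--Rudin estimate \cite[Lemma 3.10]{zh}.

\begin{lemma}\label{l4}
Let $d:=\dist(c,I)>0$, and let $G,\mu$ be as above. If $b\in L^\infty(\bd)$ is real and $\|(b-c)\chi_G\|_*\le d/(2C_1)$, then
$$
\|E_{T_b}(I)g\|\le\frac2d\,\|b-c\|_\infty\,\mu(z)^{1/2},\qquad g\in X_z,\quad z\in\bd .
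$$
\end{lemma}

\begin{proof}
Put $\Pi=E_{T_b}(I)$ and $A=\sup\{\|\Pi g\|:g\in X_z\}<\infty$. For $g\in X_z$ we have $\|\chi_{\bd\setminus G}\,g\|^2\le\mu(z)$. By \eqref{eX},
\begin{align*}
d\,\|\Pi g\|\le\|\Pi(T_b-c)g\|&\le\|b-c\|_\infty\mu(z)^{1/2}+\|\Pi T_{(b-c)\chi_G}g\|\\
&\le\|b-c\|_\infty\mu(z)^{1/2}+\frac d2A .
\end{align*}
It remains to take the supremum over $g$.
\end{proof}

\subsection{STEP 3. The commutator as an integral over radii}
For each $j$ choose $c_j$ in the essential range of $\psi$ on $J_j$, with $c_j>\beta$ for odd $j$ and $c_j<\alpha$ for even $j$. Lemma \ref{l3} with $\eta=\dist(c_j,I)/(2C_1)$ provides $E_j,G_j,\mu_j$. Fix $\xi_j\in E_j$ satisfying \eqref{emu}, and define $S$ and $Y$ by \eqref{eY}.

Let $b$ be a real bounded symbol, $g\in L^2_a(\bd)$ and $w=W(bg)$. Since $T_bg=bg-\pt w$,
$$
(i[T_b,Y]g,g)=2\im(T_bg,Yg)=-2\im\int_S\pt w\,\bar g\,dA=-\frac1\pi\re\int_{\bd\cap\pt S}w\,\bar g\,d\bar z .
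$$
The last equality is Stokes' formula for $w\in C_c^\infty(\bd)$, and it extends to $H^1_0$ by \eqref{erad}. By Lemma \ref{l1},
\begin{equation}\label{ecur}
(i[T_b,Y]g,g)=\frac1\pi\sum_{j=1}^{2n}(-1)^j\re\,\bar\xi_j\int_0^1(g,L^b_{r\xi_j})(K_{r\xi_j},g)\,dr .
\end{equation}

Suppose now that
\begin{equation}\label{eb}
\|b\|_\infty\le C_2,\qquad |b-c_j|\le|\p-c_j|\ \text{ on }G_j,\quad j=1,\dots,2n,
\end{equation}
and put $\Pi_b=E_{T_b}(I)$. Lemmas \ref{l1} and \ref{l4} give
\begin{equation}\label{edom}
\|\Pi_bL^b_{r\xi_j}\|\,\|\Pi_bK_{r\xi_j}\|\le C\,\frac{\mu_j(r\xi_j)}{1-r},
\end{equation}
with $C$ independent of $b$. The right-hand side is integrable in $r$. So \eqref{ecur} represents $\Pi_b\,i[T_b,Y]\,\Pi_b$ as an integral of finite rank operators which converges in trace norm. Therefore this operator is of trace class, and for continuous $h$ supported in $I$, which we may take real,
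\begin{equation}\label{etr}
\tr\big(h(T_b)\Pi_b\,i[T_b,Y]\,\Pi_b\big)=\frac1\pi\sum_{j=1}^{2n}(-1)^j\re\,\bar\xi_j\int_0^1\big(h(T_b)K_{r\xi_j},L^b_{r\xi_j}\big)\,dr .
\end{equation}
This applies, in particular, to $b=\p$.

\subsection{STEP 4. Computation of the trace}
Take a real $a\in C^\infty(\bar\bd)$ equal to $c_j$ on $\{r\xi:r\ge1/2,\ \xi\in J_j\}$ for all $j$. For $\rho<1$, let $b_\rho=\p$ in $\{|z|<\rho\}$ and $b_\rho=a$ elsewhere. These symbols satisfy \eqref{eb} with a common constant $C_2$. Since $I\subset(c_{2l},c_{2l-1})$, Lemma \ref{l2} shows that for $b=b_\rho$ the left-hand side of \eqref{etr} equals $\frac n{2\pi}\int_\br h\,d\la$.

Let $\rho\to1$. Then $T_{b_\rho}\to T_\p$, and hence $h(T_{b_\rho})\to h(T_\p)$, strongly. For fixed $z$, the functions $\z^{-1}(b_\rho-\p)\circ\sigma_z$ tend to zero in $L^2(\bd)$, so $L_z^{b_\rho}\to L_z^\p$ in norm. By \eqref{edom} and dominated convergence, the right-hand side of \eqref{etr} for $b_\rho$ tends to that for $\p$. This proves \eqref{equant} and Theorem \ref{t3}. \hfill$\Box$

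\section{Harmonic symbols: absolute continuity and the upper bound}\label{s4}

This section contains the proof of Theorem \ref{t4}. After scaling, we assume $\|u\|_\infty\le1/10$, and we consider only $|\la|<1/5$. Let $F=u+iv$ be analytic in $\bd$ and $u_\la:=u-\la$. The function $v$ may be unbounded, but
\begin{equation}\label{ev}
|F'|\le C/\delta,\qquad e^{12|v|}\in L^1(\bd).
\end{equation}
The second claim holds since $|e^{\pm12iF}|\le C\re e^{\pm12iF}$. The main role is played by the function
$$
\Phi:=\tan(F-\la)=\frac{\sin2u_\la+i\sinh2v}{\cos2u_\la+\cosh2v}.
$$
We have $|\Phi|\le1$. The real part of $\Phi$ has the sign of $u_\la$, and $|\re\Phi|\asymp|u_\la|e^{-2|v|}$.

\subsection{STEP 1. A limiting absorption principle}
For $\kappa\in C_c^\infty(\bd)$ and $0<\ep<1$ set
$$
f_\ep:=(T_u-\la-i\ep)^{-1}P_+\kappa,\qquad w_\ep:=W(uf_\ep-\kappa).
$$
Both depend linearly on $\kappa$ and analytically on $\la+i\ep$, and
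\begin{equation}\label{eeq}
\pt w_\ep=(u_\la-i\ep)f_\ep-\kappa .
\end{equation}

\begin{proposition}\label{p2}
The operator $T_u$ is purely absolutely continuous. For every $\kappa$ and a.e.\ $\la$, the following holds as $\ep\to0$.
\begin{enumerate}
\item The quantity $\ep\|f_\ep\|^2$ stays bounded.
\item The functions $f_\ep$ and $w_\ep$ converge locally uniformly in $\bd$ to limits $f$ and $w$.
\item The functions $e^{-|v|}u_\la f_\ep$, $e^{-|v|}w_\ep/\delta$ and $e^{2|v|}w_\ep$ converge in $L^2(\bd)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function \eqref{eeq} is orthogonal to $f_\ep$ and to $\Phi f_\ep$. Taking the imaginary part of the first relation and the real part of the second, we get
$$
\ep\|f_\ep\|^2=\im(f_\ep,\kappa),\qquad
\int u_\la\re\Phi\,|f_\ep|^2=\ep\int\im\Phi\,|f_\ep|^2+\re(\Phi f_\ep,\kappa).
$$
Together with Lemma \ref{lA1}, this yields
$$
\|e^{-|v|}u_\la f_\ep\|^2\le C\int|\kappa f_\ep|\le C_\kappa\|e^{-|v|}u_\la f_\ep\| .
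$$
Hence $\|e^{-|v|}u_\la f_\ep\|$, $(f_\ep,\kappa)$ and $\ep\|f_\ep\|^2$ are bounded uniformly in $\la$ and $\ep$. Since $(f_\ep,\kappa)$ is the Cauchy transform of the spectral measure of $P_+\kappa$, this measure has a bounded density. The vectors $P_+\kappa$ are dense, so $T_u$ is purely absolutely continuous.

The bounded analytic function $h=1/\cos F$ satisfies $|h|\asymp e^{-|v|}$. Since $\pt(\bar hw)=\bar h\,\pt w$, multiplication by $\bar h$ is bounded on $H^1_0$. By \eqref{eeq} and the above bounds, $\la+i\ep\mapsto\bar hw_\ep$ is a bounded analytic function with values in $H^1_0$. By Fatou's theorem for Hilbert space valued functions \cite[Chap.~4]{rr}, it has a limit in norm as $\ep\to0$ for a.e.\ $\la$.

Fix such a $\la$. The first convergence in (3) follows from \eqref{eeq}, as $\ep\|f_\ep\|\to0$. The second follows from Hardy's inequality. The third follows from $H^1_0\subset L^4(\bd)$ and $e^{3|v|}\in L^4(\bd)$, see \eqref{ev}. Finally, $f_\ep$ converges locally uniformly by Lemma \ref{lA1}. Then so does $w_\ep$, by \eqref{eeq} and the Cauchy--Pompeiu formula.
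\end{proof}

\subsection{STEP 2. The ends of a level set}\label{s42}
Call $\la$ \emph{regular} if
\begin{itemize}
\item[(a)] $|\{\psi=\la\}|=0$, and $\la$ is neither the essential infimum nor the essential supremum of $\psi$ on an arc whose endpoints have rational arguments;
\item[(b)] $\int_\bt|\psi(\xi)-\la|\,|\xi-\z|^{-3}|d\xi|=\infty$ for every $\z\in\bt$.
\end{itemize}
Condition (a) excludes countably many values, and (b) excludes a null set by Lemma \ref{lA2}.

Let $\la$ be regular and $n:=N(\la,\psi)<\infty$. Then $\psi-\la$ changes sign at $2n$ points $\z_1,\dots,\z_{2n}$. By (a), near any other point of $\bt$ the function $\psi-\la$ has a constant sign and is separated from zero. Hence
\begin{equation}\label{esep}
\text{near each point of }\bt\setminus\{\z_1,\dots,\z_{2n}\},\quad\text{either }u_\la\ge c>0\text{ or }u_\la\le-c<0 .
\end{equation}
Let $M_j$ be a M\"obius map of $\bd$ onto the upper half-plane with $M_j(\z_j)=0$.

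\begin{lemma}\label{l5}
For small $s_0>0$, the set $\gamma_j:=\{u=\la\}\cap\{|M_j|<s_0\}$ is a smooth curve which is parametrized by $|M_j|\in(0,s_0)$. Moreover, $F'\ne0$ on $\gamma_j$.
\end{lemma}

\begin{proof}
Transfer $u_\la$ to the half-plane and denote its boundary function by $q$. Assume that $tq(t)>0$ for a.e.\ $|t|<t_0$; the opposite sign is treated in the same way. For a point $x+iy$ of modulus $s$, the Poisson formula gives
$$
\frac{\pi u_\la}{y}=\Psi(x,s):=\int_\br\frac{q(t)\,dt}{t^2-2tx+s^2},\qquad |x|<s .
$$
For $s<t_0/2$,
$$
\frac{\pt\Psi}{\pt x}=\int_\br\frac{2tq(t)\,dt}{(t^2-2tx+s^2)^2}\ge\int_{-t_0}^{t_0}\frac{2|tq(t)|}{(|t|+s)^4}\,dt-C .
$$
By (b), the right-hand side tends to $+\infty$ as $s\to0$. So $\pt\Psi/\pt x>0$ for small $s$. By \eqref{esep}, $\Psi$ is negative near $x=-s$ and positive near $x=s$. Thus $\Psi(\cdot,s)$ has exactly one zero, and it is simple. The implicit function theorem finishes the proof.
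\end{proof}

By the Cauchy--Riemann equations, $v$ is strictly monotone along $\gamma_j$. It increases in the direction for which $\{u>\la\}$ lies on the right. Call $\z_j$ \emph{outgoing} if $v$ increases towards $\z_j$, and \emph{incoming} otherwise. The two types alternate on the circle, so there are exactly $n$ outgoing points.

Let $v_j\in[-\infty,\infty]$ be the limit of $v$ at $\z_j$ along $\gamma_j$, and put $t_j:=\tanh v_j\in[-1,1]$. On $\gamma_j$ we have $\Phi=i\tanh v$, and this tends to $it_j$ without reaching it.

\subsection{STEP 3. Localization of the spectral density}
Choose a sequence $\kappa_l\in C_c^\infty(\bd)$ dense in $L^2(\bd)$. Fix a regular $\la$ with $n=N(\la,\psi)<\infty$ for which Proposition \ref{p2} applies to all $\kappa_l$. Let $V$ be the span of finitely many $\kappa_l$. By \eqref{erank}, it suffices to prove that the Hermitian form
$$
\nu(\kappa):=\lim_{\ep\to0}\ep\|f_\ep\|^2,\qquad\kappa\in V,
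$$
has rank at most $n$.

Let $\theta\in C^\infty(\bar\bd)$ be real and supported in one of the neighborhoods in \eqref{esep}. Applying \eqref{eparts} with $a=\theta^2$ to \eqref{eeq} and taking real parts, we get
$$
c\|\theta f_\ep\|^2\le C\|\theta f_\ep\|\,(\|\kappa\|+\|w_\ep\|).
$$
So, outside any neighborhood of $\{\z_1,\dots,\z_{2n}\}$, the functions $f_\ep$ are bounded in $L^2$ and converge weakly to $f$.

By a \emph{cutoff at} $\z_j$ we mean a smooth function $\theta$ of $|M_j|$ such that $0\le\theta\le1$ and $\theta=1$ near $\z_j$. Its support is required to lie in $\{|M_j|<s_0\}$, away from the other points $\z_k$ and from the supports of all $\kappa\in V$. If $a$ is admissible and $a\kappa=0$, then \eqref{eparts} and \eqref{eeq} give
\begin{equation}\label{eid}
\int\bar a\,(u_\la-i\ep)f_\ep\bar f_{\ep'}=-\int w_\ep\,\ov{f_{\ep'}\,\db a}.
\end{equation}
Take $a=\theta$ and $\ep'=\ep$. The imaginary part shows that the limit
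$$
\nu_j(\kappa):=\lim_{\ep\to0}\ep\int\theta|f_\ep|^2
$$
exists. By the previous paragraph, it does not depend on the cutoff, and
\begin{equation}\label{esum}
\nu=\nu_1+\dots+\nu_{2n},\qquad\nu_j\ge0 .
\end{equation}

The function $\Phi$ may oscillate near $\z_j$ away from the curve $\gamma_j$. The next proposition says that the measures $\ep|f_\ep|^2dA$ do not see these oscillations.

\begin{proposition}\label{p3}
Let $\theta$ be a cutoff at $\z_j$, and let $B$ be a bounded Borel function on $\bar\bd$ which is continuous at $it_j$. Then
$$
\lim_{\ep\to0}\ep\int\theta\,B(\Phi)|f_\ep|^2=B(it_j)\,\nu_j(\kappa).
$$
\end{proposition}

\begin{proof}
We have $\ep\int(\re\Phi)^2|f_\ep|^2\to0$ by Proposition \ref{p2}(3). If $\re\Phi$ is small and $v$ is close to $v_j$ in $[-\infty,\infty]$, then $\Phi$ is close to $it_j$. So it suffices to show that
\begin{equation}\label{econc}
\ep\int_{\{v\notin O\}}\theta|f_\ep|^2\,dA\to0
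\end{equation}
for every neighborhood $O$ of $v_j$.

Take a smooth function $\alpha\ge0$ on $\br$ which equals $1$ outside $O$, vanishes near $v_j$, and has a compactly supported derivative. Claim \eqref{econc} does not depend on the cutoff. So we may shrink $\theta$ and assume that $\alpha(v)=0$ near each point of $\gamma_j\cap\supp\theta$. Put $\theta_+=\theta\chi_{\{u>\la\}}$ and
$$
a:=\theta_+\big(\alpha(v)-iu_\la\alpha'(v)\big),\qquad b:=\theta_+\alpha(v)\ge0 .
$$
Then $a$ is smooth in $\bd$, and
$$
\db a=\chi_{\{u>\la\}}\big(\alpha(v)-iu_\la\alpha'(v)\big)\db\theta+\tfrac12\theta_+u_\la\alpha''(v)\ov{F'} .
$$
By \eqref{ev}, $a$ is admissible. Identity \eqref{eid} becomes
\begin{equation}\label{eq2}
\int bu_\la f_\ep\bar f_{\ep'}-i\ep\int bf_\ep\bar f_{\ep'}=R(\ep,\ep'),
\end{equation}
where
$$
R(\ep,\ep'):=-\int w_\ep\,\ov{f_{\ep'}\,\db a}-i\int\theta_+\alpha'(v)\,(u_\la-i\ep)f_\ep\;u_\la\bar f_{\ep'} .
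$$

We claim that $R(\ep,\ep')$ has a limit $R_0$ as $(\ep,\ep')\to(0,0)$. In the term with $\db\theta$, the factor $w_\ep$ converges in norm and $f_{\ep'}$ converges weakly. In the two other terms, $v$ is bounded on the support of the integrand. So $w_\ep F'$, $(u_\la-i\ep)f_\ep$ and $u_\la f_{\ep'}$ converge in $L^2$ there, by Proposition \ref{p2} and \eqref{ev}. The claim follows.

We now compute $R_0$ in two ways. Taking $\ep'=\ep$ in \eqref{eq2}, we find
\begin{equation}\label{ediag}
\int bu_\la|f_\ep|^2\to\re R_0,\qquad\ep\int b|f_\ep|^2\to-\im R_0 .
\end{equation}
Since $bu_\la\ge0$, the functions $(bu_\la)^{1/2}f_\ep$ are bounded in $L^2(\bd)$. Hence they converge weakly to $(bu_\la)^{1/2}f$. Next, in \eqref{eq2} let first $\ep\to0$ and then $\ep'\to0$. As $\ep\|f_\ep\|\to0$, we obtain $R_0=\int bu_\la|f|^2$.

So $R_0$ is real, and $\ep\int b|f_\ep|^2\to0$ by \eqref{ediag}. The same argument applies to $\{u<\la\}$, where $bu_\la\le0$. This proves \eqref{econc}.
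\end{proof}

\subsection{STEP 4. The rank of the forms $\nu_j$}

\begin{proposition}\label{p4}
If $\z_j$ is incoming, then $\nu_j=0$. If $\z_j$ is outgoing, then $\rank\nu_j\le1$.
\end{proposition}

\begin{proof}
The idea is to test \eqref{eeq} against $f_\ep/(\Phi-it)$, because the real part of $1/(\Phi-it)$ has the sign of $u_\la$. Fix a cutoff $\theta$ at $\z_j$, and let $t$ range over a sufficiently short interval $\Lambda=(t_j-\ell,t_j)$.

First, we have
\begin{equation}\label{ebd}
|\Phi-it|^{-1}\le Ce^{2|v|}\quad\text{on }\bd\cap\supp\nabla\theta,\qquad t\in\Lambda .
\end{equation}
Near $\bt$ this follows from \eqref{esep} and $|\re\Phi|\asymp|u_\la|e^{-2|v|}$. On the remaining compact part it holds because $\Phi\ne it_j$ there.

Second, the zeros of $\Phi-it$ in $\bd\cap\supp\theta$ lie on $\gamma_j$. If $\z_j$ is incoming, there are none, since $\tanh v>t_j$ on $\gamma_j$. If $\z_j$ is outgoing, there is exactly one zero $z_t$. It is simple, it depends continuously on $t$, and $\theta=1$ near it. In the formulas below, the terms with $z_t$ are to be omitted in the incoming case.

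For $\eta\in C_c^\infty(\Lambda)$, $\eta\ge0$, put
$$
H(\omega):=\int_\Lambda\frac{\eta(t)\,dt}{\omega-it},\qquad\omega\notin i\supp\eta .
$$
This function is bounded, being the Cauchy integral of a smooth density. It is continuous at $it_j$, and $u_\la\re H(\Phi)\ge0$. For a test function $\tilde w\in C^\infty_c(\bd)$ and $t\in\Lambda$, the Cauchy--Pompeiu formula gives
$$
\int\pt\tilde w\;\ov{\Big(\frac{\theta f_\ep}{\Phi-it}\Big)}=-\int\tilde w\;\ov{\Big(\frac{f_\ep\,\db\theta}{\Phi-it}\Big)}-\tilde w(z_t)\,\ov{\Big(\frac{f_\ep(z_t)}{\Phi'(z_t)}\Big)} .
$$
Integrate this against $\eta(t)\,dt$. The smooth function $w_\ep$ is a limit in $H^1_0$ of test functions which coincide with it on the compact arc $\{z_t:t\in\supp\eta\}$. So the integrated identity holds for $\tilde w=w_\ep$, and by \eqref{eeq}
$$
\int\theta\,\ov{H(\Phi)}\,(u_\la-i\ep)|f_\ep|^2=-\int w_\ep\,\ov{f_\ep H(\Phi)\db\theta}-\int_\Lambda\eta(t)\,w_\ep(z_t)\,\ov{\Big(\frac{f_\ep(z_t)}{\Phi'(z_t)}\Big)}\,dt .
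$$
The real part of the left-hand side is at least $-\ep\int\theta\im H(\Phi)|f_\ep|^2$. By Proposition \ref{p3}, this lower bound tends to
$$
-\im H(it_j)\,\nu_j(\kappa)=\nu_j(\kappa)\int_\Lambda\frac{\eta(t)\,dt}{t_j-t}.
$$
The right-hand side converges to the same expression with $w,f$ in place of $w_\ep,f_\ep$. By \eqref{ebd}, the modulus of its first term is then at most
$$
C\,\|e^{2|v|}w\|\,\|f\,\db\theta\|\int_\Lambda\eta\,dt\le C_3\|\kappa\|^2\int_\Lambda\eta\,dt .
$$
Here $C_3$ is independent of $\eta$ and of $\kappa$, since $w$ and $f$ are linear in $\kappa$ and $\dim V<\infty$. As $\eta\ge0$ is arbitrary and all terms are continuous in $t$, we conclude that
\begin{equation}\label{ekey}
\frac{\nu_j(\kappa)}{t_j-t}\le C_3\|\kappa\|^2-\re\bigg(w(z_t)\,\ov{\Big(\frac{f(z_t)}{\Phi'(z_t)}\Big)}\bigg),\qquad t\in\Lambda,\quad\kappa\in V .
\end{equation}

In the incoming case the last term is absent, and $t\to t_j$ gives $\nu_j=0$. In the outgoing case it vanishes on the subspace $\{\kappa\in V:f(z_t)=0\}$, of codimension at most one. By the min-max principle, the second largest eigenvalue of $\nu_j$ is at most $C_3(t_j-t)$. Letting $t\to t_j$, we get $\rank\nu_j\le1$.
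\end{proof}

\noindent{\it Proof of Theorem \ref{t4}.}
Absolute continuity was proved in Proposition \ref{p2}. The bound on the multiplicity is trivial where $N(\la,\psi)=\infty$. For almost every other $\la$, there are $n=N(\la,\psi)$ outgoing points, so $\rank\nu\le n$ by \eqref{esum} and Proposition \ref{p4}. It remains to apply \eqref{erank}. \hfill$\Box$

\section{Applications and concluding remarks}\label{s5}

\subsection{A geometric form of Theorem \ref{t2}}

\begin{corollary}\label{c1}
Let $u$ be as in Theorem \ref{t2}. For a.e.\ $\la$, the multiplicity $m(\la,T_u)$ equals the number of connected components of $\{z\in\bd:u(z)=\la\}$.

In particular, let $\Omega$ be any simply connected domain contained in a vertical strip. The Toeplitz operator with symbol $\re z$ on $L^2_a(\Omega)$ is purely absolutely continuous. Its multiplicity at a.e.\ $\la$ is the number of intervals which make up $\Omega\cap\{\re z=\la\}$.
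\end{corollary}

\begin{proof}
Let $\la$ be regular and not one of the countably many critical values of $u$. By the maximum principle, each component of the level set is a smooth curve with two ends, both tending to $\bt$. If $N(\la,\psi)=n<\infty$, there are $2n$ ends by \eqref{esep} and Lemma \ref{l5}, and hence $n$ components.

Let $N(\la,\psi)=\infty$. There are arbitrarily long cyclically ordered sequences $\xi_1,\dots,\xi_{2k}$ at which the radial limits of $u_\la$ alternate in sign. Suppose that the level set has finitely many components. Then so does its complement. For large $k$ we find $l<l'$ such that the radii to $\xi_{2l-1},\xi_{2l'-1}$ end in one component of $\{u\neq\la\}$, and the radii to $\xi_{2l},\xi_{2l'}$ end in another. This gives two disjoint crosscuts of $\bd$ with interlacing endpoints, which is impossible.

For the second claim, take $u=\re F$, where $F$ maps $\bd$ conformally onto $\Omega$.
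\end{proof}

\subsection{Symbols of bounded variation and logarithmic perturbations}

\begin{corollary}\label{c2}
Let $\p,\psi$ be as in Theorem \ref{t1}, with $\psi$ non-constant. Put $\p_r(\xi)=\p(r\xi)$ and suppose that
\begin{equation}\label{ebv}
\limsup_{r\to1-}\Var\p_r\le\Var\psi<\infty .
\end{equation}
Then the absolutely continuous part of $T_\p$ is unitarily equivalent to $T^H_\psi$.
\end{corollary}

\begin{proof}
Let $A>\Var\psi$. Replacing $\p$ by zero on a compact disk is a trace class perturbation. It does not change $m(\cdot,T_\p)$, by the Kato--Rosenblum theorem. So we may assume that $\Var\p_r\le A$ for all $r$.

Let $e_j=\sqrt{j+1}\,z^j$, and define compact operators $Y_k$ by $Y_ke_j=\frac k{k+j}e_j$. They tend strongly to the identity. Comparing matrix entries and integrating by parts in the angle, we see that
$$
i[T_\p,Y_k]=\frac1{2\pi k}\int_0^12r\,dr\int_\bt(\,\cdot\,,Y_kK_{r\xi})\,Y_kK_{r\xi}\;d\p_r(\xi).
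$$
The norm $\|Y_kK_{r\xi}\|$ does not depend on $\xi$. Therefore
$$
\|[T_\p,Y_k]\|_{\css_1}\le\frac A{2\pi k}\int_0^1\|Y_kK_r\|^2\,2r\,dr=\frac A{2\pi}\sum_{j\ge0}\frac k{(k+j)^2}\longrightarrow\frac A{2\pi}.
$$
By Proposition \ref{p1}(2) and the coarea formula,
$$
\int_\br m(\la,T_\p)\,d\la\le\tfrac12\Var\psi=\int_\br N(\la,\psi)\,d\la .
$$
Hence \eqref{e01} is an equality.
\end{proof}

Condition \eqref{ebv} holds for every $\p\in C^1(\bar\bd)$. It also holds for
$$
\p(re^{i\theta})=\psi(e^{i\theta})+\p_1(e^{i\theta})\p_0(r),
$$
where $\psi,\p_1$ are real functions of bounded variation and $\p_0$ is given by \eqref{elog}, or is any real bounded function tending to zero as $r\to1$. If $\psi$ and $\p_1$ are merely bounded, inequality \eqref{e01} remains valid.

In general, \eqref{e01} can be strict. Pass to the upper half-plane and let $\p(z)=g(\arg z)$, where $0\le g\in C_c^\infty(0,\pi)$ and $g\not\equiv0$. Then $\psi=0$ almost everywhere. By Vasilevski \cite{va}, $T_\p$ is unitarily equivalent to multiplication in $L^2(\br)$ by
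$$
x\mapsto\int_0^\pi g(\theta)e^{-2x\theta}d\theta\Big/\int_0^\pi e^{-2x\theta}d\theta .
$$
This function is real analytic and non-constant, so $T_\p$ is absolutely continuous. Note also that $T_\p$ may have eigenvalues under the hypotheses of Corollary \ref{c2}: it is enough to add a large positive compactly supported function to $\p$.

\subsection{An application to Toeplitz-like and banded matrices}
Writing the operators in the basis $\{e_j\}$ gives statements about matrices acting on $\ell^2(\mathbb Z_+)$.

\begin{corollary}\label{c3}\hfill
\begin{enumerate}
\item Every bounded Hermitian Toeplitz matrix $[c_{j-k}]_{j,k\ge0}$ is unitarily equivalent to
$$
\bigg[c_{j-k}\sqrt{\frac{\min(j,k)+1}{\max(j,k)+1}}\,\bigg]_{j,k\ge0}.
$$
\item Let $b_l=\ov{b_{-l}}$, $l\in\mathbb Z$, be bounded measurable functions on $[0,1)$, only finitely many of them non-zero. Suppose that the limits $c_l=b_l(1-)$ exist and that $c_l\ne0$ for some $l\ne0$. Then the absolutely continuous part of the banded matrix
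$$
d_{j,k}=2\sqrt{(j+1)(k+1)}\int_0^1r^{j+k+1}b_{j-k}(r)\,dr
$$
is unitarily equivalent to $[c_{j-k}]_{j,k\ge0}$.
\end{enumerate}
\end{corollary}

The first claim is Theorem \ref{t2}. The second is Corollary \ref{c2} for $\p(re^{i\theta})=\sum_lb_l(r)e^{il\theta}$. With $b_l=c_l+c_l'\p_0$, it covers perturbations of $[c_{j-k}]$ by the banded matrices of the Toeplitz operators with logarithmically decaying symbols studied in \cite{kknt}.

\section{Appendix A: Two elementary lemmas}

\begin{lemma}\label{lA1}
Let $F=u+iv$ be as in Section \ref{s4}, and let $Q\subset\bd$ be compact. There is $C_Q$ such that, for all analytic $g$ and all $|\la|\le1/5$,
$$
\sup_Q|g|\le C_Q\|e^{-|v|}u_\la g\| .
$$
\end{lemma}

\begin{proof}
Take $r_1<r_2<1$ with $Q\subset\{|z|<r_1\}$, and let $r\in[r_1,r_2]$. The function $u_\la(r\xi)$, $\xi\in\bt$, is the restriction of $\frac12\big(F(r\xi)+\ov{F(r/\bar\xi)}\big)-\la$, which is analytic in $r_2<|\xi|<1/r_2$. As $(r,\la)$ varies, these functions form a compact family. None of them vanishes identically, because $u$ is not constant. Factoring out the zeros near $\bt$ and using Hurwitz's theorem, we see that $\int_\bt\big|\log|u_\la(r\xi)|\big|\,|d\xi|$ is bounded uniformly in $(r,\la)$.

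Let $\omega$ be the harmonic measure of the disk $\{|\z|<r\}$ at $z\in Q$. Its density is uniformly bounded. By subharmonicity and Jensen's inequality,
$$
\log|g(z)|^2\le\int\log|u_\la g|^2d\omega-\int\log|u_\la|^2d\omega\le\log\int|u_\la g|^2d\omega+C .
$$
It remains to exponentiate and integrate over $r\in[r_1,r_2]$.
\end{proof}

\begin{lemma}\label{lA2}
For a real $\psi\in L^\infty(\bt)$, condition {\rm(b)} of Section \ref{s42} holds for a.e.\ $\la$.
\end{lemma}

\begin{proof}
Let $Z_A$ be the set of $\la$ such that $\int_\bt|\psi(\xi)-\la|\,|\xi-\z|^{-3}|d\xi|\le A$ for some $\z$. Divide $\bt$ into $k$ equal arcs. If $\z$ lies in the arc $J$, then $\la$ differs from the mean value of $\psi$ on $J$ by at most $A|J|^2$. So $Z_A$ is covered by $k$ intervals of length $2A(2\pi/k)^2$. Letting $k\to\infty$, we get $|Z_A|=0$ for every $A$.
\end{proof}

\end{document}
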